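\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{\relax}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Essential dimension of curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in characteristic $0$ and for all $g$ and $n$ with $2g-2+n>0$, the essential dimension of the stack of all reduced $n$-pointed curves of genus $g$ with finite automorphism group. No condition is placed on the singularities or on the number of components. For unpointed curves the answer agrees with the one for smooth curves exactly when $g\le 9$. It grows like $g^2/3$, and it depends on the power of $2$ dividing $g$.
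\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$. The \emph{essential dimension} of an object of a stack over an extension $K/k$ is the least transcendence degree over $k$ of a subfield of $K$ to which it descends. The essential dimension of the stack is the supremum over all such objects.

In this paper a \emph{curve} is a projective, geometrically reduced and geometrically connected scheme of pure dimension $1$. Genus means arithmetic genus, and marked points are distinct and smooth. We always assume $2g-2+n>0$. Brosnan, Reichstein and Vistoli \cite{brv1,brv2} proved that
\begin{equation}\label{e.brv}
\ed\cM_{g,n}=\ed\overline{\cM}_{g,n}=
\begin{cases}
2&\text{if }(g,n)=(1,1),\\
5&\text{if }(g,n)=(2,0),\\
3g-3+n&\text{otherwise.}
\end{cases}
\end{equation}
They asked how far beyond stable curves their method reaches \cite[\S4]{brv1}. Reichstein and Vistoli \cite{rv} extended \eqref{e.brv} to local complete intersection curves with finite automorphism group. Both proofs apply a genericity theorem to a smooth, irreducible moduli stack.

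Some finiteness condition is needed, because attaching many rational tails to a curve makes its essential dimension arbitrarily large. The condition on the singularities is another matter. Let $\fU_{g,n}$ be the stack of \emph{all} $n$-pointed curves of genus $g$ with finite automorphism group. This is the Deligne--Mumford locus in the stack of reduced pointed curves \cite{hall}. In general it is singular and reducible.

\begin{question}
What is $\ed\fU_{g,n}$?
\end{question}

To state the answer, set $N=2g+n$ and
\[
\varphi(d,W)=(d-2)(W-3d-5)-7 .
\]
If $n=0$, let $\iota(d)$ be the largest power of $2$ dividing both $d$ and $2g$. If $n>0$, let $\iota(d)=1$. Put $\varepsilon(g,n)=0$ for $g\le2$. For $g\ge3$ put
\[
\varepsilon(g,n)=\max\bigl(\{0,\ \varphi(g,N-1)\}\cup\{\varphi(d,N)+\iota(d): 3\le d<g\}\bigr).
\]

\begin{theorem}\label{t.main}
For all $g$ and $n$ with $2g-2+n>0$,
\[
\ed\fU_{g,n}=\ed\cM_{g,n}+\varepsilon(g,n).
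\]
\end{theorem}

\begin{corollary}
We have $\ed\fU_{g,0}=\ed\cM_{g,0}$ for $2\le g\le9$. For $g\ge10$,
\[
\ed\fU_{g,0}=\max_{3\le d<g}\bigl(d(2g+1-3d)-g+\iota(d)\bigr)=\frac{g^2}{3}+O(g).
\]
\end{corollary}

The first values are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$g$&9&10&11&12&13&14&15&16\\ \hline
$\ed\cM_{g,0}$&24&27&30&33&36&39&42&45\\
$\ed\fU_{g,0}$&24&30&35&44&49&58&66&76
\end{tabular}
\end{center}

For $g\ge 10$ and $n=0$ the extremal curves have $g-d$ rational components, each passing twice through a single singular point. Such a curve has an involution. The term $\iota(d)$ is the index of the resulting $\mu_2$-gerbe. In particular, the essential dimension is not a count of moduli: for $g=3\cdot2^a\geq 12$ it exceeds $\dim\fU_{g,0}$ by $g/3$ (Remark~\ref{r.dim}).

The singularities in these examples are unions of lines through the origin. They were used by Pinkham \cite{pinkham} and Greuel \cite{greuel}, following Mumford \cite{mumford}, to produce non-smoothable curves, and the function $\varphi$ is their count of moduli; see \cite{stevens}. Parameter spaces of subalgebras are due to Ishii \cite{ishii}. Their use to fiber singular curves over normalizations is developed by Bozlee, Guevara and Smyth \cite{bgs}. The count in \S\ref{s.count} is similar in spirit to Pflueger's effective weight \cite{pflueger}, which pairs generators with gaps.

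The main work is the upper bound. Its difficult case is a singular point through which pass many rational components that meet nothing else. These components raise the number of branches at little cost in genus, and finiteness of the automorphism group has to be used quantitatively. Like \eqref{e.brv} as proved in \cite{brv1}, Theorem~\ref{t.main} is a statement in characteristic $0$. We do not treat positive characteristic.

\subsection*{Description of contents}
\S\ref{s.gen} collects facts about gerbes. In \S\ref{s.reduction} we place each curve in a smooth stack and pass to its generic point. In \S\ref{s.count} we bound the number of parameters of a singularity. In \S\ref{s.excess} we add the contribution of automorphisms and prove the key inequality. The upper bound is proved in \S\ref{s.upper} and the lower bound in \S\ref{s.lower}.

\section{Generalities}\label{s.gen}

We use two results of Brosnan, Reichstein and Vistoli.

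\begin{theorem}[{\cite[Theorem 6.1]{brv2}}]\label{t.gen}
Let $\cY$ be a smooth integral Deligne--Mumford stack, locally of finite type over $k$. Let $\cG$ be its generic gerbe, a gerbe over a field $F$. Then $\ed_k\cY=\dim\cY+\ed_F\cG$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{brv2}}]\label{t.gerbe}
The essential dimension of a gerbe banded by $\mu_2$ over a field is the index of its Brauer class.
\end{theorem}

\begin{lemma}\label{l.faithful}
Let $\cG$ be a finite gerbe over $F\supseteq k$. Let $R\to\cG$ be a smooth representable morphism whose fibers over fields are rational varieties of dimension $a$. If the automorphism group acts faithfully on a geometric fiber, then $\ed_F\cG\le a$.
\end{lemma}

\begin{proof}
A dense open substack of $R$ is an algebraic space of dimension $a$ over $F$. Every point of $\cG$ with values in a field lifts to it.
\end{proof}

\begin{para}\label{p.index}
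Suppose that the inertia of $\cG$ acts on a non-zero vector bundle $E$ by a scalar character $\chi$. Then $\operatorname{End}E$ descends to a central simple $F$-algebra whose exponent divides the order of $\chi$. We call its index the \emph{index of $\chi$}. It divides the rank of every bundle on which the inertia acts by $\chi$, and it is the rank of one such bundle.
\end{para}

\begin{lemma}\label{l.points}
Let $d\ge3$ and $e\ge d+5$. The only projective transformation that permutes a generic set of $e$ points of $\PP^{d-1}$ is the identity.
\end{lemma}

\begin{proof}
The permutations that occur form the kernel of the action of $S_e$ on the moduli space of $e$-tuples. A transformation fixing $d+1$ of the points is the identity, so this normal subgroup contains no $3$-cycle. Since $e\ge5$, it is trivial.
\end{proof}

\section{Reduction to generic curves}\label{s.reduction}

\begin{para}\label{p.inv}
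A curve singularity with $m$ rational branches over a field $F$ is a subalgebra $F\oplus M$ of finite codimension $\delta\geq1$ in $A=\prod_{i=1}^mF[[t_i]]$, where $M$ is its maximal ideal. Write
\[
I=MA=\prod(t_i^{\mu_i}),\qquad \fc=\prod(t_i^{f_i}),\qquad J=\{a\in I: aI\subseteq\fc\},
\]
where $\fc$ is the largest ideal of $A$ contained in $M$. Set $T=(M+J)/M$ and
\[
e=\dim A/I,\quad d=\dim I/M,\quad u=\dim T,\quad y=\dim I/(M+J).
\]
Thus $\delta=e+d-1$ and $d=u+y$, and $u>0$ if $d>0$. A branch is \emph{smooth} if $\mu_i=1$, \emph{singular} otherwise, and \emph{deep} if $f_i>2\mu_i$. Since $(M+J)^2\subseteq M$, we have $y>0$ if and only if there is a deep branch.

Put $E=(M+J)/\bigl((M+J)^2+IJ\bigr)$. The preimage in $M+J$ of any subspace of $E$ is closed under multiplication. Among the subspaces of codimension $u$, those giving the same $I$, $J$ and $M+J$ as $M$ form an open subset of the Grassmannian. We call $M$ \emph{generic} if it is the generic point of this Grassmannian over the field of definition of $M+J$.

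The monomials $t_i^a$ with $\mu_i\le a<2\mu_i$ on the branches that are not deep are linearly independent in $E$. If $M$ is generic and $d>0$, their images in $T$ form a generic configuration of vectors. In particular, $\fc=IJ\subseteq I^2$ in this case.
\end{para}

\begin{proposition}\label{p.reduce}
Let $C\in\fU_{g,n}(K)$ be a curve that is not nodal. Then $C$ lifts to a smooth connected Deligne--Mumford stack $\cY\to\fU_{g,n}$ whose geometric generic curve $C'$ is singular, has no nodes, and has generic singularities. The automorphisms of the generic object are those of $C'$. Moreover
\begin{equation}\label{e.dim}
\dim\cY\le 3g-3+n+\sum_q(\tau_q+m_q-3\delta_q).
\end{equation}
Here $q$ runs over the singular points of $C'$, and $\tau_q$ is the transcendence degree over $\overline k$ of the field of definition of $M_q$, in the coordinates in which it is generic.
\end{proposition}

\begin{proof}
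Let $X\to C$ be the normalization at the singular points that are not nodes, and let $D\subset X$ be their reduced preimage. Let $\cN$ be the smooth stack of possibly disconnected nodal curves with $n$ marked points and $|D|$ further unordered smooth points. At $(X,D)$ it has dimension $3g-3+n+\sum(m_q-3\delta_q)$.

Fix a large $\nu$. Choices of coordinates modulo $t^\nu$ at the points of $D$ form a torsor over $\cN$ under $G=\operatorname{Aut}(k[t]/t^\nu)\wr S_{|D|}$. Consider the variety parametrizing a partition of the branches into singular points together with data $(I,J,M+J)$ for each part. Stratify it by smooth $G$-stable subvarieties on which the dimensions of the spaces $E$ are locally constant.

Over the stratum determined by $C$, the compatible choices of the $M$'s form an open subset $Y$ of a fiber product of Grassmann bundles. So $Y$ is a smooth $G$-variety. The associated bundle over $\cN$ with fiber $Y$ is a smooth stack. Pinching defines a family of curves on it, and $C$ is a $K$-point.

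Let $\cY$ be the connected component containing $C$ of the open locus where the automorphism groups are finite. The map $\cY\to\cN$ is smooth, so $X$ is smooth at the generic point. An irreducible component of $Y_{\overline k}$ has dimension at most the sum of the $\tau_q$ at its generic point. This gives \eqref{e.dim}.
\end{proof}

From now until the end of \S\ref{s.upper} we work with $C'$. Let $X_\alpha$ be the components of its normalization. Write $g_\alpha$ for the genus of $X_\alpha$, $n_\alpha$ for its number of markings, and $e_\alpha\geq1$ for the sum of the $\mu_i$ over the branches lying on it. Put
\[
w_\alpha=2g_\alpha-2+n_\alpha+e_\alpha .
\]
Then $w_\alpha\ge0$, unless $X_\alpha$ is rational and unmarked and carries just one branch, which is smooth. In that case $w_\alpha=-1$, and we call $X_\alpha$, or its branch, a \emph{tail}.

If $\ell_q$ tails pass through $q$, define the \emph{weight} of $q$ to be
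\[
W_q=e_q+2d_q-\ell_q .
\]
The formula $2g-2=\sum(2g_\alpha-2)+2\sum\delta_q$ becomes
\begin{equation}\label{e.budget}
N-2=\sum_q(W_q-2)+\sum_{X_\alpha\text{ not a tail}}w_\alpha .
\end{equation}
Let $b(C')\geq0$ be the first Betti number of the incidence graph of components and singular points. Then
\begin{equation}\label{e.genus}
g=\sum_\alpha g_\alpha+b(C')+\sum_q(d_q+e_q-m_q).
\end{equation}
In particular $\sum d_q\le g$.

\begin{lemma}\label{l.tails}
Every tail is deep. No non-zero element of $(M+J)/J$ is supported on the tails with $f_i=3$.
\end{lemma}

\begin{proof}
A tail carries a global vector field $\xi_i=(t_i^2+\cdots)\,d/dt_i$. If $f_i\le2$, this field preserves the local ring of $C'$.

Suppose $a\in M$ is congruent modulo $J$ to a sum $\sum a_it_i$ over tails with $f_i=3$. Then $\sum a_i\xi_i$ acts on $M$, modulo $\fc$, as multiplication by $a$. So it too preserves the local ring. But the pointed curve $C'$ has no non-zero vector fields.
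\end{proof}

\section{The parameters of a singularity}\label{s.count}

Fix a singular point of $C'$ with $y>0$. Let $F$ be the field of definition of $M$ over $\overline k$, of transcendence degree $\tau$.

Choose a complement to $M$ in $I$ spanned by monomials. Project a general element of $I$ defined over $\overline k$ to $M$ along this complement. This gives $x\in M$ with $xA=I$. Choose also a linear form $\lambda$ on $I/M$ with $\lambda(t_i^{f_i-1})\ne0$ for all $i$.

Multiplication by $x$ on $M/\fc$ has kernel $(M\cap J)/\fc$. Since $\dim J/\fc=e$, we get $\dim M/(xM+\fc)=e-u$. Put
\[
\kappa=\dim (M^2+\fc)/(xM+\fc).
\]

\subsection*{Layers}
For $s\ge1$ let
\[
P_s=I/\{a\in I:x^sa\in\fc\},
\]
and let $\Sigma_s\subseteq P_s$ be the image of $M$. We write $P=P_1=I/J$ and $\Sigma=\Sigma_1$. Note that $P_{s+1}=P_s/\ker x$.

The symmetric form $\langle a,a'\rangle_s=\lambda(x^{s-1}aa')$ is non-degenerate on $P_s$. For this form $\Sigma_s$ is totally isotropic, and $(\ker x)^\perp=xP_s$. Put $Z_s=\Sigma_s+\ker x\subseteq P_s$. Its radical $Z_s\cap Z_s^\perp$ contains $\Sigma_s\cap xP_s$. Define
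\begin{align*}
p_s&=\dim P_s/xP_s,& \beta_s&=\dim\Sigma_s/x\Sigma_s,& y_s&=\dim Z_s/\Sigma_s=p_s-\beta_s,\\
b_s&=\dim\Sigma_s/(\Sigma_s\cap xP_s),& c_s&=\beta_s-b_s,& \eta_s&=\dim P_s-2\dim\Sigma_s\geq 0,
\end{align*}
and $h_s=\dim(Z_s\cap Z_s^\perp)/(\Sigma_s\cap xP_s)$.

The sequences $p_s$, $\beta_s$ and $b_s$ are non-increasing, and $b_s\ge1$ if $P_s\ne0$. We have $\sum y_s=y$ and $p:=p_1\le\min(e,2y)$. Furthermore
\begin{equation}\label{e.layers}
y_s\ge b_s+h_s,\qquad c_s+h_s\le\eta_{s+1},\qquad \eta_s=\eta_{s+1}+y_s-\beta_s .
\end{equation}
The first holds because $Z_s$ modulo its radical has dimension $b_s+y_s-h_s$ and contains an isotropic subspace of dimension $b_s$. The second holds because the radical lies in $\Sigma_s^\perp\cap xP_s$, which contains $x\Sigma_s$ with codimension $\eta_{s+1}$. The third is immediate.

\subsection*{Twins}
Let $S$ be the set of smooth deep branches. Let $V$ be the image of $M$ in $F^S=\bigoplus_{i\in S}(t_i)/(t_i^2)$. A \emph{twin} is a pair $\{i,i'\}\subseteq S$ with $f_i=f_{i'}$ such that $V$ is the direct sum of a line in $F^{\{i,i'\}}$ and a subspace of $F^{S\smallsetminus\{i,i'\}}$. This line is spanned by the restriction of $x$, and distinct twins are disjoint.

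A twin is \emph{long} if $f_i\ge4$. It is \emph{short} if $f_i=3$ and its line, viewed in $P$, lies in $\Sigma$. Let $j$ be the number of short twins. There are at most $b_2$ long twins, because their lines lift to independent vectors in the image of $\Sigma_2$ in $P_2/xP_2$.

\begin{proposition}\label{p.count}
Put $\theta_s=b_sy_s-b_s^2/2+c_sh_s$.
\begin{enumerate}[\upshape(a)]
\item $\tau\le u(e-u)+\sum_s\beta_sy_s$.
\item If every deep branch belongs to a short twin, then $\tau\le u(e-u)+y$.
\item Otherwise,
\[
\tau\le u(e-u)-(u-1)\kappa-j+\sum_{s=1}^2\Bigl(\theta_s+\frac{b_s}2+c_s\Bigr)+\sum_{s\ge3}\beta_sy_s .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The derivations $\partial$ of $F/\overline k$ form an $F$-space of dimension $\tau$. They act on $A$ coefficientwise and preserve every ideal. Each induces an $F$-linear map $M\to I/M$, which is zero only if $\partial=0$. We count linear conditions that force $\partial=0$.

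By the choice of $x$, the equation $\partial x=0$ amounts to at most $d=u+\sum y_s$ conditions. We impose it. Then $\partial$ commutes with multiplication by $x$.

Suppose $P_s\neq0$ and $\partial\Sigma_{s+1}\subseteq\Sigma_{s+1}$. Then $\partial$ induces a linear map
\[
\psi_s\colon\Sigma_s/x\Sigma_s\longrightarrow Z_s/\Sigma_s
\]
which kills $x$. So $(\beta_s-1)y_s$ conditions give $\partial\Sigma_s\subseteq\Sigma_s$. Once $\partial\Sigma\subseteq\Sigma$, the map $M\to I/M$ takes values in $T$ and kills $M^2+\fc$ and $x$. It therefore vanishes after at most $u(e-u-1)$ more conditions. Descending on $s$ proves (a).

In case (b), $\Sigma$ is spanned by the restrictions of $x$ to the twins. So $\partial x=0$ already gives $\partial\Sigma\subseteq\Sigma$, and (b) follows.

For (c), proceed as in (a) down to $s=3$, and then impose $\lambda(\partial M)=0$. At this stage $\lambda\circ\partial$ vanishes on $x^3M+\fc$, which has codimension $e-u+\beta_1+\beta_2$ in $M$. It also vanishes on the powers of $x$. It vanishes on $xa$ whenever $a\in M$ is congruent modulo $J$ to the restriction of $x$ to a short twin, since then $\partial a\in J$.

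Let $\sigma\in\{1,2\}$ be the number of non-zero spaces among $P_1$ and $P_2$. The elements $x,\dots,x^{\sigma+1}$ and the $j$ elements $xa$ are independent modulo $x^3M+\fc$, because some deep branch lies in no short twin. So we have imposed at most
\[
e-u+\beta_1+\beta_2-1-\sigma-j
\]
conditions.

Now treat $s=2$ (if $P_2\neq0$) and then $s=1$. The form $\langle a,\partial a'\rangle_s$ on $\Sigma_s$ is skew-symmetric, because $\lambda(\partial(x^{s-1}aa'))=0$. It vanishes for $a\in\Sigma_s\cap xP_s$ and for $a'=x$. So $\binom{b_s-1}2$ conditions make it zero.

After that, $\psi_s$ takes values in $(Z_s\cap\Sigma_s^\perp)/\Sigma_s$, of dimension $y_s-b_s$. It maps $\Sigma_s\cap xP_s$ into the image of the radical of $Z_s$, of dimension $h_s$. So $c_sh_s+(b_s-1)(y_s-b_s)$ further conditions give $\psi_s=0$. The total for this layer is $\theta_s-b_s/2+1-y_s$.

Finally the map $M\to T$ takes values in the hyperplane $\lambda=0$. It vanishes after $(u-1)(e-u-\kappa-1)$ conditions. Adding up gives (c).
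\end{proof}

\subsection*{The effect of tails}
In $P$ write $\ker x=K_3\oplus K_4\oplus K_0$. The summands come respectively from the tails with $f_i=3$, the tails with $f_i\ge4$, and all other branches. Put $r=\dim K_0=p-\ell$ and
\[
z=p_2+r-\beta_1 .
\]

\begin{lemma}\label{l.rigid}
We have $z\ge0$ and $\kappa\ge y_2-c_1-z$.
\end{lemma}

\begin{proof}
The space $\Sigma'=\Sigma\cap\ker x$ has dimension $\beta_1$. By Lemma~\ref{l.tails} it injects into $K_4\oplus K_0$. Since $K_4\subseteq\ker x\cap xP$, we have $\dim K_4\le p_2$. Hence $z\ge0$.

The product $a*a'=aa'/x$ makes $P$ a ring, and $\kappa=\dim(\Sigma*\Sigma)/\Sigma$. Products of two elements of $\ker x$ lie in $K_3\oplus K_0$. Let $U=\Sigma\cap(K_3\oplus K_0)$, and let $a_3$ be the rank of the projection $\Sigma'\to K_3$. For general $a\in\Sigma'$, multiplication by $a$ is injective on the image of this projection. So $\dim(a*\Sigma')\ge a_3$, and $\kappa\ge a_3-\dim U$.

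By Lemma~\ref{l.tails}, $U$ injects into $K_0$. If an element of $\Sigma'$ has no $K_3$-component, then its $K_0$-component is orthogonal to the image of $U$. The radical of $K_0$ is $K_0\cap xP$. So such elements span a space of dimension at most $r-\dim U$ modulo $xP$. Therefore
\[
\kappa\ge\dim\Sigma'/(\Sigma'\cap xP)-r .
\]
Finally $\dim(\Sigma'\cap xP)\le\dim(\Sigma'\cap x\Sigma)+c_1=\beta_2+c_1$. So $\kappa\ge b_1-\beta_2-r=y_2-c_1-z$.
\end{proof}

Put $\gamma=2y-\ell$. Then
\begin{equation}\label{e.gamma}
W=e+2u+\gamma,\qquad \gamma=\eta_1+\dim P_2+r=y_1+\eta_2+z+\dim P_3 .
\end{equation}
We have $y=\eta_1+\beta_1+\dim\Sigma_2$. Here $\beta_1\le\dim P_2+r$ and $\dim\Sigma_2\le\frac12\dim P_2$, so $y\le3\gamma/2$. Thus $\gamma\ge1$, and $\gamma\ge2$ if $y\ge2$.

When $y=0$ there are no tails through $q$, and $W=e+2d$. So in all cases $W\ge e\geq2$, and every term on the right of \eqref{e.budget} is non-negative.

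\section{The excess of a singularity}\label{s.excess}

We attach to each singular point $q$ of $C'$ a variety $R_q$ of positive dimension. If $d\le1$, it is the sum of the cotangent lines of all the branches. If $d\ge2$, it is the product of the cotangent lines of the singular branches with the following factors.
\begin{itemize}
\item If $y=0$: the space $T$.
\item If $y>0$: the space $F^S/V$ and the lines of the short and long twins. If there are smooth branches that are not deep, we also take their cotangent lines when $u=1$, and $\PP(T)$ when $u\ge2$.
\end{itemize}

\begin{lemma}\label{l.R}
An automorphism $\sigma$ of $C'$ that fixes $q$ and acts trivially on $R_q$ is the identity on every branch at $q$.
\end{lemma}

\begin{proof}
As $\sigma$ has finite order, it is the identity on any branch whose cotangent line it fixes pointwise. This settles the case $d\le1$, and the singular branches in all cases. If $y=0$, the cotangent lines of the smooth branches map to distinct lines in $T$, by genericity, and we are done.

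Let $y>0$. Suppose $\sigma$ is not the identity on some $i\in S$, and choose such an $i$ with $f=f_i$ maximal. Put $i'=\sigma(i)$. The non-zero vector $v=(\sigma-1)t_i\in F^S$ lies in $V$, hence in $(\sigma-1)V$. Lift it to $a\in(\sigma-1)M$. Then $a$ vanishes on every branch on which $\sigma$ is the identity.

For $a'\in M$, the element $a^{f-2}a'\in M$ is supported on $\{i,i'\}$ modulo $\fc$, because $2(f-2)+1\ge f$. But $M$ contains neither $t_i^{f-1}$ nor $t_{i'}^{f-1}$. Hence $i\ne i'$, and the projection of $V$ to $F^{\{i,i'\}}$ is the line spanned by $v$. So $\{i,i'\}$ is a twin.

If $f\ge4$, this twin is long. If $f=3$, the image of $a$ in $P$ is $v$, so it is short. In either case $\sigma$ is trivial on its line and on $F^S/V$, hence on $F^{\{i,i'\}}$. This is a contradiction.

So $\sigma$ is the identity on the deep branches. If $u=1$ there is nothing more to prove. If $u\ge2$ and there are other smooth branches, then $\sigma$ is a scalar on $T$. It fixes the non-zero vector $t_i^{f_i-1}\in T$ for $i$ deep, so it is trivial on $T$. We conclude as in the case $y=0$.
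\end{proof}

Define the \emph{excess} of $q$ to be
\[
\varepsilon_q=\tau_q+m_q-3\delta_q+\dim R_q .
\]
Every $X_\alpha$ carries a branch, so $\operatorname{Aut}C'$ acts faithfully on $\prod R_q$. This product is canonical, and defines a fibration over the generic gerbe. Theorem~\ref{t.gen}, Lemma~\ref{l.faithful} and \eqref{e.dim} give
\begin{equation}\label{e.excess}
\ed C\le 3g-3+n+\sum_q\varepsilon_q .
\end{equation}

\begin{proposition}\label{p.excess}
Suppose $\varepsilon_q>0$. Then $d\ge3$, and the following hold.
\begin{enumerate}[\upshape(a)]
\item If $y=0$, then $e\ge d+5$ and $\varepsilon_q\le\varphi(d,W)+d$.
\item If $y>0$, then either $\varepsilon_q\le\varphi(d,W-1)$, or $\varepsilon_q\le\varphi(d',W)+1$ for some $d'$ with $3\le d'<d$.
\end{enumerate}
\end{proposition}

The rest of this section is devoted to the proof.

Suppose first that $y=0$. Then $\tau=d(e-d)$. If $d=0$, then $\varepsilon_q=2m-3(e-1)\le0$, as $q$ is not a node. If $d=1$, then $\varepsilon_q=2m-2e-1<0$. If $d\ge2$, note that $m$ plus the number of singular branches is at most $e$. Hence
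\[
\varepsilon_q\le\varphi(d,W)+d=(d-2)(e-d-4)-5 ,
\]
and (a) follows.

From now on $y>0$. Let $\rho$ be $\dim F^S/V$ plus the number of short and long twins. Then $\rho\le |S|\le p$. Since $F^S/V$ is a quotient of $P/(xP+\Sigma)$, we also have $\rho\le y_1+c_1+b_2+j$. Put
\[
\Theta=\tau-u(e-u)-3y+\rho,\qquad
\bar e=\begin{cases}e&\text{if }u\ge2,\\ p&\text{if }u=1.\end{cases}
\]
There are at most $e-p$ smooth branches that are not deep. So in both cases
\begin{equation}\label{e.Theta}
\varepsilon_q\le(u-2)(\bar e-u-4)-6+\Theta .
\end{equation}
For $u=1$ the right side is $\Theta-p-1$. By Proposition~\ref{p.count}(a), $\Theta\le y^2-y$.

\subsection*{Three easy cases}
\emph{Case 1: $y=1$, or every deep branch belongs to a short twin.} Then $\Theta\le0$, by Proposition~\ref{p.count}(a) and (b) and the bound $\rho\le2y$. So $\varepsilon_q>0$ forces $u\ge3$. Since $\gamma\ge1$, we get $\varepsilon_q\le\varphi(u,W)+1$.

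\emph{Case 2: $y\ge2$ and $W\ge6d-3$.} Put $B=W-3d-6\ge3d-9$, so that $\varphi(d,W-1)=(d-2)B-7$. If $u\ge2$, then $e-u-4\le B+3y$, because $\gamma\ge2$. Hence
\[
\varphi(d,W-1)-\varepsilon_q\ge yB-3y(u-2)-y^2+y-1\ge2y^2-2y-1>0 .
\]
If $u=1$, then $\varepsilon_q\le y^2-3y-1$. This is negative for $y=2$. For $y\ge3$ it is at most $3y^2-9y-1\le\varphi(d,W-1)$.

\emph{Case 3: $\bar e\le6$.} Then $\sum\beta_sy_s\le\sum p_s^2/4\le\frac32\dim P\le3y$. So $\Theta\le p\le6$, and \eqref{e.Theta} gives $\varepsilon_q\le0$.

\subsection*{The main case}
We may now assume that $\bar e\ge7$, that $W\le6d-4$, and that Proposition~\ref{p.count}(c) applies. Put $\overline W=\bar e+2u+\gamma$, so that $10\le\overline W\le W$. We will prove
\begin{equation}\label{e.goal}
\varepsilon_q\le\bigl\lfloor(\overline W-11)^2/12\bigr\rfloor-6 .
\end{equation}
This suffices. Indeed, if $\varepsilon_q>0$, then $\overline W\ge21$. The maximum of $\varphi(d',W)+1$ over integers $d'$ is $\lfloor(W-11)^2/12\rfloor-6$. It is attained at an integer nearest to $(W+1)/6$, which can be chosen with $3\le d'<d$.

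To lighten the notation, write
\[
b=b_1,\quad c=c_1,\quad h=h_1,\quad w=\eta_2,\quad v=y_2-b_2,\quad L=w+z,\quad n_3=\dim P_3 .
\]
By \eqref{e.layers}, \eqref{e.gamma} and the definition of $z$,
\begin{equation}\label{e.facts}
\begin{gathered}
\bar e\ge p=b+c+y_1,\qquad y_1\ge b+h,\qquad w\ge c+h,\qquad \gamma=y_1+L+n_3,\\
n_3\ge\eta_3=w-v+c_2\ge c_2+h_2,\qquad h_2\le v\le w,\\
b_2\le b,\qquad 2b_2+c_2+v=p_2\le b+c+z .
\end{gathered}
\end{equation}
Let $\kappa_0$ be an integer with $0\le\kappa_0\le\min(\kappa,b_2)$, to be chosen below. Put $e'=\bar e-6$, $u'=u-2$ and $\gamma'=\gamma-1$.

Since $\beta_sy_s\le\bar e\,p_s/4$ and $2\sum_{s\ge3}y_s=n_3+\eta_3$, we have
\[
\sum_{s\ge3}(\beta_s-3)y_s\le\tfrac14e'n_3-\tfrac32\eta_3 .
\]
So \eqref{e.Theta} and Proposition~\ref{p.count}(c) give $\varepsilon_q+6\le u'(e'-\kappa_0-u')-\kappa_0+\Theta_0$, where
\[
\Theta_0=\theta_1+\tfrac12b+2c-2y_1+\theta_2+\tfrac32b_2+c_2-3y_2+\tfrac14e'n_3-\tfrac32\eta_3 .
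\]
Completing the square in $u'$ gives
\[
u'(e'-\kappa_0-u')\le\frac{(e'+2u'+\gamma')^2}{12}-\frac{4e'\gamma'+\gamma'^2+\kappa_0(4e'-2\gamma'-3\kappa_0)}{16}.
\]
Hence
\begin{equation}\label{e.Delta}
\varepsilon_q+6\le\frac{(\overline W-11)^2}{12}-\frac{\Delta}{16},\qquad \Delta=\Delta_1+\Delta_2+\Delta_3+\Delta_4,
\end{equation}
where, with $\Lambda=4\bar e+2y_1-26-2\kappa_0$,
\begin{align*}
\Delta_1&=4e'(y_1-1)+(y_1-1)^2+32y_1-16by_1+8b^2-8b,\\
\Delta_2&=\Lambda L+L^2+24w-32c-16ch,\\
\Delta_3&=2(y_1-1-\kappa_0+L)n_3+n_3^2-12c_2h_2,\\
\Delta_4&=\kappa_0(4\bar e-2y_1-3\kappa_0-6)-8b_2^2-16b_2v-4c_2h_2+24b_2+24v+8c_2 .
\end{align*}
The fractional part of $(\overline W-11)^2/12$ is at most $3/4$. So \eqref{e.goal} holds whenever $\Delta>-4$.

Substituting $\bar e\ge b+c+y_1$ gives
\[
\Delta_1\ge\Psi+4c(y_1-1),\qquad \Psi=\tfrac15(5y_1-6b+1)^2+\tfrac45(b-6)^2-4 .
\]
If $P_2=0$, then $\Delta_3=0$. Otherwise $b_2\ge1$, and \eqref{e.facts} gives
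\[
y_1-1-\kappa_0+L\ge p_2-2b_2\ge c_2+h_2 .
\]
So $\Delta_3\ge3(c_2+h_2)^2-12c_2h_2\ge0$.

\smallskip
\emph{Suppose $b\le2$.} Take $\kappa_0=0$. Then $\Lambda>0$ and $\Lambda\ge10b+4c+6h-26$, so
\begin{equation}\label{e.LL}
\Lambda L\ge(10b+4c+6h-26)(c+h).
\end{equation}
We have $c_2+h_2\le c+z\le L-h$, whence $L^2-4c_2h_2\ge2ch+h^2$. Also
\[
24w+(24-16b_2)v\ge(32-8b)(c+h).
\]
Adding these estimates, we obtain
\[
\Delta\ge\Psi+4c^2+(6b-30)c+(2b+6)h+24b_2-8b_2^2 .
\]
If $c=0$, this is positive. If $c>0$, then $P_2\ne0$, and $24b_2-8b_2^2=16$. For $b=2$ we have $\Psi\ge8$, so $\Delta\ge4c^2-18c+24>0$. For $b=1$ we have $\Psi\ge16$, so $\Delta\ge4(c-3)^2+8h-4$. When $c=3$ and $h=0$, the inequality \eqref{e.LL} is strict. So $\Delta>-4$ in every case.

\smallskip
\emph{Suppose $b\ge3$.} Put
\[
\zeta=\max(0,c+z-v),\qquad \zeta_0=\min(\zeta,b_2),\qquad \kappa_0=b_2-\zeta_0 .
\]
Lemma~\ref{l.rigid} shows that $\kappa_0\le\kappa$. By \eqref{e.facts}, $2b_2+c_2\le b+\zeta$. It follows that $2\kappa_0\le b$ and $b_2+\kappa_0\le b$. Therefore
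\begin{gather*}
8b_2^2\le8\kappa_0^2+8b\zeta_0,\qquad 4\bar e-2y_1-3\kappa_0\ge9\kappa_0,\\
16b_2v+4c_2h_2\le8(b+\zeta)v,\qquad 24b_2-6\kappa_0\ge24\zeta_0 .
\end{gather*}
Thus $\Delta_4\ge-(8b-24)(\zeta_0+v)-8\zeta v$.

We have $\zeta_0+v\le L$. If $\zeta>0$, then $\zeta+2v=c+z+v\le L+c$. So $8\zeta v\le(L+c)^2$ in all cases.

Finally $\Lambda\ge9b+4c+6h-26$ and $4c(y_1-1)\ge8c+4ch$. Using $L\geq w\ge c+h$, we obtain
\[
\Delta\ge\Psi+(b-2)L+(c^2-4ch+6h^2)+\Delta_3\ge-4 .
\]

It remains to consider equality. It forces $b=6$, $y_1=7$, $L=0$ and $\bar e=p=13$. Then $h_2=0$, and $\Delta_3=0$ gives $n_3=0$. So $\gamma=7$.

If $u=1$, then $\overline W=22$. The fractional part of $11^2/12$ is $1/12$, so \eqref{e.Delta} still implies \eqref{e.goal}. If $u\ge2$, then $e=p$, so every branch is deep. The factor $\PP(T)$ is then absent from $R_q$. This improves \eqref{e.Theta} by $u-1\ge1$, and again \eqref{e.goal} follows.

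The proof of Proposition~\ref{p.excess} is complete. \qed

\section{The upper bound}\label{s.upper}

Let $C\in\fU_{g,n}(K)$. If $C$ is nodal, then it is stable, and \eqref{e.brv} applies. Otherwise we show that $\ed C\le3g-3+n+\varepsilon(g,n)$.

By \eqref{e.excess}, we may assume that some singular point of $C'$ has positive excess. In particular $g\ge3$. Note that $\varphi(d,N-1)\le\varepsilon(g,n)$ for $3\le d\le g$.

\subsection*{Several points of positive excess}
Suppose there are $s\ge2$ such points. By Proposition~\ref{p.excess}, each satisfies $\varepsilon_q\le A_qB_q-5$, where
\[
A_q=d_q'-2\ge1,\qquad B_q=W_q-3d'_q-4\ge1,
\]
for some $d'_q\le d_q$. Put $d=\sum d'_q$. Then $d\le g$ by \eqref{e.genus}. By \eqref{e.budget},
\[
N-3d-6\ge\sum B_q+2s-4\ge\sum B_q .
\]
Hence
\[
\varphi(d,N-1)\ge\Bigl(\sum A_q+2\Bigr)\sum B_q-7\ge\sum(A_qB_q-5),
\]
as required.

\subsection*{One point of positive excess}
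Call this point $q$. It is fixed by $\Gamma=\operatorname{Aut}C'$ and by the Galois action. We have $W\le N$ and $d\le g$. If $y>0$, Proposition~\ref{p.excess}(b) finishes the proof.

So let $y=0$. Then $d\ge3$, $e\ge d+5$ and $E=I/I^2$. The remaining singular points have non-positive excess, and so lie outside the present discussion except through \eqref{e.budget} and \eqref{e.genus}. We improve \eqref{e.excess} by replacing $R_q$ with a smaller space for which Lemma~\ref{l.R} still holds.

An element of $\Gamma$ that is the identity on the singular branches at $q$ permutes the lines spanned by the monomial basis of $E$. These give $e$ generic points of $\PP(T)$. By Lemma~\ref{l.points}, such an element acts on $E$ as a scalar.

If $q$ has a singular branch, this scalar is $1$. So we can drop the factor $T$ from $R_q$, and the excess becomes at most $\varphi(d,W)$. Here $d<g$ by \eqref{e.genus}, so we are done.

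Assume then that all branches at $q$ are smooth. The group $\Gamma$ fixes each of them, and acts on $E$ by a character $\chi$. We may take for $R_q$ any bundle on which the inertia acts by $\chi$. With the smallest choice, the excess is
\[
\varphi(d,W)+i,
\]
where $i$ is the index of $\chi$ as in \ref{p.index}. It divides $d=\dim T$. If $\chi$ is trivial, we may take $R_q=0$, and the excess is $\varphi(d,W)$.

\smallskip
\emph{Suppose $d=g$.} By \eqref{e.genus}, all components are rational and the incidence graph is a tree. Every other singular point has $d=0$ and $e=m$, so it is seminormal. There are no tails, so every leaf of the tree carries a marking. Hence $\Gamma$ fixes every branch and every marking.

If each component through $q$ had only two such special points, then $\mathbb G_m$ would act on $C'$, by scalars on $E$. So some component through $q$ has at least three. It follows that $\chi$ is trivial and, by \eqref{e.budget}, that $W\le N-1$. The excess is at most $\varphi(g,N-1)$.

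\smallskip
\emph{Suppose $d<g$.} Call a rational component a \emph{loop} if its only special points are two branches at $q$. Call it a \emph{leg} if its only special points are a branch at $q$ and a marking. If there is a leg, its cotangent line at $q$ shows that $i=1$. If there is a loop, then $\chi^2=1$, so $i$ is a power of $2$. We distinguish three cases.

If $W\le N-2$, the excess is at most $\varphi(d,N)-2(d-2)+d\le\varphi(d,N)+1$.

If $W=N$, all other terms of \eqref{e.budget} vanish. Any other singular point would be a cusp, and the component through it would have $w_\alpha>0$. So every component is a loop or a leg. If $n>0$, then $i=1$. If $n=0$, then $i$ is a power of $2$ dividing $d$ and $e=2g-2d$. In both cases $i\le\iota(d)$.

If $W=N-1$, then \eqref{e.budget} has exactly one other non-zero term, and that term equals $1$. It comes from a component with $w_\alpha=1$, or from a singular point with $e=3$ and $d=0$. So the number $a$ of branches at $q$ that lie on neither a loop nor a leg is at most $3$. It is at least $1$, since $C'$ is connected. The cotangent lines of these branches show that $i$ divides $a$. As $e>3$, there is a loop or a leg, so $i\le2$. The excess is at most $\varphi(d,N)-(d-2)+2\le\varphi(d,N)+1$.

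This proves that $\ed\fU_{g,n}\le\ed\cM_{g,n}+\varepsilon(g,n)$.

\section{The lower bound}\label{s.lower}

Essential dimension does not increase under extension of the base field, so we may take $k$ algebraically closed. Since $\cM_{g,n}\subseteq\fU_{g,n}$, we may assume $\varepsilon(g,n)>0$.

Let $X$ be a disjoint union of pointed projective lines, and let $D\subset X$ be a set of $e$ further points. Put $E=\bigoplus_{Q\in D}T_Q^*X$. A subspace of codimension $d$ in $E$ determines a curve with one singular point: its maximal ideal consists of the functions vanishing on $D$ whose differential lies in the subspace.

For $d\geq3$ and $e\ge d+5$, these curves form the stack $[\operatorname{Gr}/H]$, where $\operatorname{Gr}$ is the Grassmannian of such subspaces and $H$ is the automorphism group of the pointed pair $(X,D)$. The data can be recovered from the curve by normalization. So an object of this stack has the same fields of definition as the corresponding curve. By Lemma~\ref{l.points}, the generic stabilizer consists of the elements of $H$ that act on $E$ as scalars.

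\smallskip
\emph{Suppose $\varepsilon(g,n)=\varphi(g,N-1)$.} Then $n-1\ge g+6$. Take $d=g$ and $n-1$ lines, each with one point of $D$. Put two markings on one line and one marking on each of the others. The generic stabilizer is trivial, and the stack has dimension
\[
g(n-1-g)-(n-2)=3g-3+n+\varphi(g,N-1).
\]
This is the required lower bound.

\smallskip
\emph{Suppose $\varepsilon(g,n)=\varphi(d,N)+\iota(d)$ with $3\le d<g$.} Positivity implies that $e=N-2d\ge d+5$. Take $g-d$ loops and $n$ legs. The curves have genus $g$, the generic stabilizer is $\mu_2$, and the stack has dimension
\[
d(e-d)-(g-d+n)=3g-3+n+\varphi(d,N).
\]
By Theorems~\ref{t.gen} and~\ref{t.gerbe}, it remains to show that the generic gerbe has index at least $\iota(d)$. This is clear for $n>0$.

Let $n=0$. Then $H=\mathrm O_2\wr S_{e/2}$, acting on $E=k^e$ in the standard way. Let $2^a$ be the largest power of $2$ dividing $e$, and write $E=(k^2)^{\otimes a}\otimes k^{e/2^a}$. Let a dihedral group of order $8$ act on each factor $k^2$: on the first as a subgroup of $\mathrm O_2$, and on the others by signed permutation matrices. This embeds their central product in $H$.

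The quotient of this central product by $\mu_2$ is $(\mathbb Z/2)^{2a}$. The generic torsor under this quotient has as its Brauer class a product of $a$ generic quaternion algebras; compare \cite[\S11]{brv1}. So there is an $H/\mu_2$-torsor, over some field $K$, whose associated algebra $\mathcal A$ of degree $e$ has index $2^a$.

Twisting $\operatorname{Gr}$ by this torsor gives a generalized Brauer--Severi variety of $\mathcal A$. Its generic point dominates $[\operatorname{Gr}/(H/\mu_2)]$, and the gerbe pulls back there to the class of $\mathcal A$. By the index reduction formula \cite{blanchet}, the index of $\mathcal A$ over the function field of this variety is $\gcd(2^a,d)$. As $e=2g-2d$, this equals $\iota(d)$. So the index of the generic gerbe is at least $\iota(d)$.

This completes the proof of Theorem~\ref{t.main}. \qed

\begin{remark}\label{r.dim}
Each $R_q$ of \S\ref{s.excess} has positive dimension. Omitting these terms from the estimates of \S\ref{s.upper}, and using the families above, gives for $g\ge3$
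\[
\dim\fU_{g,0}=3g-3+\max_{3\le d\le g}\{0,\varphi(d,2g)\}=\max\Bigl(3g-3,\ \Bigl\lfloor\frac{(2g+1)^2}{12}\Bigr\rfloor-g\Bigr).
\]
If $g=3\cdot2^a\ge12$, both $\varphi(d,2g)$ and $\varphi(d,2g)+\iota(d)$ are maximal at $d=2^a$. So $\ed\fU_{g,0}-\dim\fU_{g,0}=g/3$.
\end{remark}

\begin{thebibliography}{BRV11}

\bibitem[Bla91]{blanchet}
A.~Blanchet, \emph{Function fields of generalized Brauer--Severi varieties}, Comm. Algebra \textbf{19} (1991), 97--118.

\bibitem[BGS23]{bgs}
S.~Bozlee, C.~Guevara and D.~Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, arXiv:2307.10013.

\bibitem[BRV07]{brv1}
P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension and algebraic stacks}, arXiv:math/0701903.

\bibitem[BRV11]{brv2}
P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of moduli of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin, J. Eur. Math. Soc. \textbf{13} (2011), 1079--1112.

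\bibitem[Gre82]{greuel}
G.-M.~Greuel, \emph{On deformation of curves and a formula of Deligne}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982.

\bibitem[Hal10]{hall}
J.~Hall, \emph{Moduli of singular curves}, arXiv:1011.6007.

\bibitem[Ish80]{ishii}
S.~Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra \textbf{67} (1980), 504--516.

\bibitem[Mum75]{mumford}
D.~Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975), 847--849.

\bibitem[Pfl16]{pflueger}
N.~Pflueger, \emph{On non-primitive Weierstrass points}, arXiv:1608.05666.

\bibitem[Pin74]{pinkham}
H.~Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[RV11]{rv}
Z.~Reichstein and A.~Vistoli, \emph{A genericity theorem for algebraic stacks and essential dimension of hypersurfaces}, arXiv:1103.1611.

\bibitem[Ste25]{stevens}
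J.~Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.

\end{thebibliography}

\end{document}
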